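\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\oo{{\mathcal O}}
\def\kk{{\mathscr K}}
\def\ph{{\varphi}}
\def\Kb{{\overline K}}
\def\fn#1{\ph^{\circ #1}}
\def\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Counting Ramified Primes in Iterated Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ph\in K(x)$ be separable of degree $d\geq2$, and let $r_n$ be the
number of places of $K$ that ramify in the splitting field of
$\fn n(x)-t_0$. Aitken, Hajir and Maire showed that $r_n$ is bounded when
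$\ph$ is a post-critically finite polynomial. We study the growth of $r_n$
when $\ph$ is not post-critically finite. Over a function field of any
characteristic we prove $r_n\asymp d^n$ for non-isotrivial $\ph$ and
non-exceptional $t_0$. For polynomials, $\asymp d^n$ of these places are new
at level $n$. Consequently finite ramification characterizes
post-critically finite maps of $\PP^1$ over every global field; in
characteristic $p$ this was known for $p>d$. For polynomials over number
fields we prove an effective linear lower bound for $r_n$ which is uniform
in the integer $t_0$. For $x^2+a$ over $\Z$ it reads
$r_n\geq n/3-O(\log n)$, with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field, or the function field of a curve over a perfect
field $k$. Infinite extensions of $K$ with only finitely many ramified
places give quotients of its arithmetic fundamental groups, and explicit
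ones are hard to find. Aitken, Hajir and Maire \cite{ahm} showed that
iteration supplies many of them. In this article we ask when their
construction fails to be finitely ramified, and by how much.

Let $\ph\in K(x)$ have degree $d\geq2$, and assume throughout that
$\ph'\neq0$. For $t_0\in\PP^1(K)$, let $\kk_{n,t_0}$ be the field generated
by the fiber $\ph^{-n}(t_0)$ of the iterate $\fn n$, and put
$\kk_{\ph,t_0}=\bigcup_n\kk_{n,t_0}$. We write $r_n=r_n(t_0)$ for the number
of non-archimedean places of $K$ that ramify in $\kk_{n,t_0}$. Places of a
function field are counted with their degrees, and inseparability is
disregarded (see \S\ref{subsec:places}).

A point is {\em wandering} if its forward orbit is infinite, and
{\em exceptional} if its backward orbit is finite. The map $\ph$ is
{\em post-critically finite} if no critical point wanders. Over a function
field, $\ph$ or the pair $(\ph,t_0)$ is {\em isotrivial} if a change of
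coordinate over $\Kb$ makes it defined over $\overline k$.

Theorem 1.1 of \cite{ahm} concerns polynomials and has two parts. For
constant $\ph$ and $t_0=t$, the tower over $k(t)$ is finitely ramified
exactly when $\ph$ is post-critically finite. Over a number field, every
specialization of the tower of a post-critically finite $\ph$ is finitely
ramified. Cullinan and Hajir \cite{ch} extended this to rational functions.
Bridy et al.\ \cite{bij} conjectured a converse for endomorphisms of
projective varieties, and proved it for $\PP^1$ over number fields by means
of Faltings' theorem. Bridy and Tucker \cite{bt} found a new ramified prime
at every large level for a class of maps including polynomials. Their result
holds over function fields of characteristic $0$ and, under the $abc$
conjecture, over number fields. Over global function fields, Ferraguti,
Ingram and Pagano \cite[\S3]{fip} recently proved the converse when the
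characteristic exceeds $d$; quadratic polynomials in odd characteristic had
been treated in \cite{fp}.

Our first result has no restriction on the characteristic, and it gives the
exact order of growth.

\begin{theorem}\label{thm:ff}
Let $K$ be a function field. Suppose that $\ph\in K(x)$ is neither
post-critically finite nor isotrivial, and that $t_0$ is not exceptional.
Then, as $n\to\infty$,
\begin{itemize}
\item[(a)] $r_n\asymp d^n$;
\item[(b)] if $\ph$ has at most $d-1$ wandering critical points, for
instance if $\ph$ is a polynomial, then $r_n-r_{n-1}\asymp d^n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:global}
Suppose $t_0$ is not exceptional. Over a function field, $\kk_{\ph,t_0}/K$
is finitely ramified if and only if $\ph$ is post-critically finite or
$(\ph,t_0)$ is isotrivial. Over any global field, it is finitely ramified if
and only if $\ph$ is post-critically finite.
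\end{corollary}

This settles the conjecture of \cite{bij} for $\PP^1$ over global fields.
The earlier proofs look for a place at which a critical orbit meets $t_0$ to
an order not divisible by the local degree. At a wild critical point, such a
place need not ramify (Example \ref{ex:wild}). We use a derivation
$\partial$ instead. At an unramified place a second congruence, involving
$\partial t_0$, must hold, and we show that the two congruences rarely hold
together.

Now let $K$ be a number field and $\ph$ a polynomial which is not
post-critically finite. The generic tower has at least $n$ branch points at
level $n$. Our second result says that a fixed proportion of this number
survives {\em every} integral specialization. We write $h$ for the absolute
logarithmic height, and $\oo_S$ for the ring of $S$-integers.

\begin{theorem}\label{thm:nf}
Let $K$ be a number field and $S$ a finite set of places containing the
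archimedean ones. Suppose $\ph\in K[x]$ has a wandering critical value of
degree $\delta$ over $K$. There is an effectively computable $C=C(K,S,\ph)$
such that, for all $n\geq1$ and all $t_0\in\oo_S$,
\begin{equation}\label{eq:main}
r_n(t_0)\geq\frac{n-\log_dn}{3\delta}-C
\qquad\text{and}\qquad
r_n(t_0)\geq\frac{n-\log_d(1+h(t_0))}{2\delta}-C .
\end{equation}
For $\ph=x^d+a$ with $a\in\oo_S$, the constant $C$ can be taken independent
of $a$.
\end{theorem}

The main point is the first inequality, in which $t_0$ does not appear on
the right. For fixed $t_0$, the $abc$ conjecture gives $r_n\geq n-C(t_0)$ by
\cite{bt}. Looper \cite{looper} has conditional uniform results for families
of unicritical polynomials. A proof of $abc$ by OpenAI is invoked in
\cite{h10}; we have not examined it and do not use it. Granting it, \cite{bt}
improves on the second inequality for each fixed $t_0$ and large $n$, but
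does not give the first. A bound uniform in $t_0$ cannot be much larger than
ours. For $x^2+a$ the minimum of $r_n(t_0)$ over $t_0\in\Z$ is $O(n\log n)$,
and it is at most $n+o(n)$ under Dickson's conjecture
(Example \ref{ex:sharp}).

In \S\ref{sec:prelim} we collect some facts about ramified places and
backward orbits. Theorem \ref{thm:ff} and its corollary are proved in
\S\ref{sec:ff}. Theorem \ref{thm:nf} is proved in \S\ref{sec:nf}, by Runge's
method. In \S\ref{sec:questions} we list what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ramified places and change of base field}\label{subsec:places}

Let $R_n$ be the set of non-archimedean places of $K$ whose inertia groups
in $\operatorname{Aut}(\Kb/K)$ act non-trivially on $\ph^{-n}(t_0)$. These
are the places that ramify in the maximal separable subextension of
$\kk_{n,t_0}/K$, and they are the ones counted by $r_n$. Clearly
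$R_n\subseteq R_{n+1}$.

For a function field, extending the constants does not change inertia
groups. So we assume from now on that $k$ is algebraically closed. If $K'/K$
is finite, then all but finitely many places of $K$ have exactly
$[K':K]_{\rm sep}$ places of $K'$ above them, with the same inertia groups.
We may therefore replace $K$ by $K'$ in Theorem \ref{thm:ff} and Corollary
\ref{cor:global}. We write $z\equiv z'$ at $v$ if two points of $\PP^1$ have
the same reduction at $v$. A change of coordinate affects this relation at
only finitely many places.

\subsection{Admissible points}

For a critical point $c$ we put $c_m=\fn m(c)$. The points $c_m$ with
$m\geq1$ are called {\em post-critical}.

\begin{definition}
A point of $\PP^1(\Kb)$ is {\em admissible} if it is neither periodic nor
post-critical.
\end{definition}

Preimages of an admissible point $\beta$ are admissible and non-critical.
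The sets $\ph^{-j}(\beta)$ are disjoint, and each consists of $d^j$ points
separable over $K(\beta)$.

\begin{lemma}\label{lem:adm}
All but finitely many points in the backward orbit of any point $t_0$ are
admissible.
\end{lemma}

\begin{proof}
A forward orbit meets the backward orbit of $t_0$ in a finite set. Indeed,
otherwise it would pass through $t_0$ twice, and so be finite. Apply this to
the critical orbits and to the orbit of $t_0$. The latter contains every
periodic point in the backward orbit of $t_0$.
\end{proof}

\begin{lemma}\label{lem:unram}
Suppose that $\beta$ and the critical points of $\ph$ are $K$-rational.
Outside a finite set of places independent of $m$, if $v$ ramifies in
$K(\ph^{-m}(\beta))$, then $c_i\equiv\beta$ at $v$ for some critical point
$c$ and some $1\leq i\leq m$.
\end{lemma}

\begin{proof}
Discard the places where $\ph$ has bad or inseparable reduction. At the
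others, the critical points of the reduced map are the reductions of those
of $\ph$. If none of the congruences holds, the points of $\ph^{-m}(\beta)$
have $d^m$ distinct reductions, so inertia fixes each of them.
\end{proof}

\section{Iterated towers over function fields}\label{sec:ff}

In this section $K$ is a function field, and $h$ is the height on $\Kb$ that
assigns to $z\in K$ the degree of its polar divisor. For $a,b$ in a finite
extension $K'$, not both zero, put
$$
\gcd(a,b)=\frac1{[K':K]}\sum_v\max\{0,\min(v(a),v(b))\},
$$
the sum being over the normalized valuations of $K'$. Except in the proof of
Corollary \ref{cor:global}, we assume that $\ph$ is not isotrivial and that
$c\in\PP^1(K)$ is a wandering critical point. By a theorem of Baker
\cite{baker}, wandering points of non-isotrivial maps have positive
canonical height. Thus
\begin{equation}\label{eq:baker}
h(c_m)=\hat h(c)\,d^m+O(1),\qquad \hat h(c)>0 .
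\end{equation}

\subsection{Differentiating the tree}\label{subsec:diff}

Let $\beta\in\PP^1(K)$ be admissible and put
$T=\bigcup_{j\geq0}\ph^{-j}(\beta)$. After enlarging $K$ and changing the
coordinate, we may assume
\begin{equation}\label{eq:norm}
0,1,\infty\in T\setminus\{\beta\}.
\end{equation}
Then $\beta$ and all the $c_m$, $m\geq0$, are finite. Write $\ph=A/B$ with
$A,B$ coprime and $B$ monic. Let $K_0$ be the field generated over $k$ by
their coefficients. Since $\ph$ is not isotrivial, $K/K_0$ is finite. The
point $\beta$ is an iterate of $0$, so it lies in $K_0$, and $T$ is
separable over $K_0$.

Let $E$ be a field with $K_0\subseteq E\subseteq K$, and let $\partial$ be a
non-zero $k$-derivation of $E$, extended to $E^{\rm sep}$. Let
$f\mapsto f^\partial$ be its extension to $E(x)$ with $x^\partial=0$. If
$\ph^\partial=0$, then $B$ divides $B^\partial$, whence
$B^\partial=A^\partial=0$. So $\ph^\partial=0$ if and only if $\partial$
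vanishes on $K_0$. Define
$$
\Psi(x,y)=\bigl(\ph(x),\ \ph'(x)y+\ph^\partial(x)\bigr).
$$
By the chain rule, $\Psi^{\circ j}$ is given by the same formula with
$\fn j$ in place of $\ph$.

The transition $x\mapsto1/x$ is defined over $k$. Hence $\partial z$ is a
well-defined tangent vector at every $z\in T$, and it is zero at
$0,1,\infty$. For the same reason $\ph^\partial$ is an everywhere regular
section of the pull-back by $\ph$ of the tangent bundle. In these terms,
\begin{equation}\label{eq:chain}
\partial(\ph(z))=d\ph_z(\partial z)+\ph^\partial(z)\qquad(z\in T).
\end{equation}
We put
$\Sigma_j=\{(z,\partial z):z\in\ph^{-j}(\beta),\ z\neq\infty\}$ and
$\Sigma=\bigcup_j\Sigma_j$.

\begin{lemma}\label{lem:chain}
Suppose $\ph^\partial\neq0$. For every $\nu$ there is a $J$ with the
following property. Let $Q_0,\dots,Q_J\in\Kb[x,y]\setminus\Kb[x]$ be
irreducible of degree at most $\nu$, and suppose that $Q_{i+1}$ divides
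$Q_i\circ\Psi$ in $\Kb(x)[y]$ for all $i<J$. Then some $Q_i$ has no zero in
$\Sigma$.
\end{lemma}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] Given $M$, if $I$ is large enough, there are no $\kappa\geq1$
and non-zero $\sigma_0,\dots,\sigma_I\in\Kb(x)$ of degree at most $M$ with
$\sigma_i\circ\ph=(\ph')^\kappa\sigma_{i+1}$ for all $i<I$.
\end{itemize}
Suppose such functions exist. The tensor $s_i=\sigma_i\,(d/dx)^\kappa$ has
at most $2M+1$ distinct zeros and poles, and
$s_0\circ\fn I=(d\fn I)^\kappa(s_I)$. Choose $1\leq a\leq2M+2$ such that
$c_a$ is neither a zero nor a pole of $s_0$. Each point of $\ph^{-(I-a)}(c)$
is a critical point of $\fn I$ lying over $c_a$, so it is a pole of $s_I$.
Since $c$ is not periodic, its backward orbit is infinite and contains an
admissible point. The number of these poles therefore tends to infinity with
$I$. This proves $(*)$.

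The degrees $\deg_yQ_i$ are non-increasing and lie between $1$ and $\nu$.
Passing to a consecutive subchain, which is still as long as we please, we
may assume that they are equal. Then $Q_{i+1}$ and $Q_i\circ\Psi$ are
proportional over $\Kb(x)$. Up to a factor in $\Kb(x)$, write
$Q_i=U_i(y^q)$, where $U_i$ is monic and separable of degree $s$, and $q$ is
$1$ or a power of the characteristic. Composition with $\Psi$ preserves the
multiplicities of roots, so $q$ and $s$ do not depend on $i$.

If $s\geq2$, the discriminants $\sigma_i$ of the $U_i$ have degree bounded
in terms of $\nu$. They satisfy
$\sigma_i\circ\ph=(\ph')^{qs(s-1)}\sigma_{i+1}$, contrary to $(*)$. So $Q_i$
is proportional to $y^q-\rho_i$, where $\rho_i\in\Kb(x)$ has degree at most
$\nu$, and
\begin{equation}\label{eq:rho}
\rho_i\circ\ph=(\ph')^q\rho_{i+1}+(\ph^\partial)^q .
\end{equation}
If $q>1$, then $\rho_i'\neq0$ because $Q_i$ is irreducible. Differentiating
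(\ref{eq:rho}) gives $\rho_i'\circ\ph=(\ph')^{q-1}\rho_{i+1}'$, again
contrary to $(*)$. So $q=1$. Now $(*)$, applied with $\kappa=1$ to the
differences $\rho_i-\rho_{i+1}$, gives $\rho_0=\rho_1$.

The vector fields $\theta_i=\rho_i\,d/dx$ satisfy
$\theta_i\circ\ph=d\ph(\theta_{i+1})+\ph^\partial$. As $\ph^\partial$ is
regular, $\theta_{i+1}$ has at least $d$ times as many poles as $\theta_i$,
counted with multiplicity. Each has at most $\nu$ poles, so
$\theta=\theta_0=\theta_1$ has none. In particular $\rho_0$ is a polynomial,
and $Q_0$ is a constant multiple of $y-\rho_0$. By (\ref{eq:chain}),
$$
\partial(\ph(z))-\theta(\ph(z))=d\ph_z\bigl(\partial z-\theta(z)\bigr),
$$
and $d\ph_z\neq0$ for $z\in T\setminus\{\beta\}$. Thus if $Q_0$ had a zero
in $\Sigma$, we would have $\theta(z)=\partial z$ throughout $T$. By
(\ref{eq:norm}), the regular vector field $\theta$ would vanish at three
points. Then $\theta=0$, and so $\ph^\partial=0$, a contradiction.
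\end{proof}

In the next proof we pass a curve of small degree through the points
$(z,\partial z)$. This device goes back to Osgood \cite{osgood}; for other
uses of derivations in dynamics in characteristic $p$, see \cite{hj}.
Matsuzawa \cite{mats} proves similar gcd estimates for generic orbits over
$\overline\Q$. Here Lemma \ref{lem:chain} takes the place of genericity.

\begin{lemma}\label{lem:gcd}
Let $P_m=(c_m,y_m)\in K^2$ satisfy $P_{m+1}=\Psi(P_m)$ for all large $m$. If
$\ph^\partial=0$, assume that $y_m\neq0$ for all large $m$. Then
$$
\gcd(c_m-\beta,\ y_m-\partial\beta)=o(d^m).
$$
\end{lemma}

\begin{proof}
We have $h(y_{m+1})\leq h(y_m)+O(d^m)$. Hence $h(c_m)+h(y_m)\leq C_0d^m$ for
some constant $C_0$.

Fix $j$ so large that $\infty\notin\ph^{-j}(\beta)$, and fix $G\in\Kb[x,y]$
vanishing on $\Sigma_j$. We claim that, whenever $G(P_{m-j})\neq0$,
\begin{equation}\label{eq:liouville}
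\gcd(c_m-\beta,\ y_m-\partial\beta)\leq C_0(\deg G)\,d^{m-j}+O(1).
\end{equation}
Work in a finite extension containing $\Sigma_j$ and the coefficients of
$G$. Write $O_v(1)$ for a quantity which is bounded independently of $m$ and
is zero outside a fixed finite set of places. Put $f=\fn j$ and
$(x,y)=P_{m-j}$. Suppose that
$e_v=\min(v(c_m-\beta),v(y_m-\partial\beta))$ exceeds a suitable
non-negative $O_v(1)$. All points of $f^{-1}(\beta)$ are finite and simple,
and they remain so after reduction at almost every place. Hence one of them,
say $z$, satisfies $v(x-z)\geq e_v-O_v(1)$, and $v(f'(x))=O_v(1)$. The
identity
$$
y_m-\partial\beta=f'(x)(y-\partial z)+(f'(x)-f'(z))\,\partial z
+f^\partial(x)-f^\partial(z)
$$
then gives $v(y-\partial z)\geq e_v-O_v(1)$. Since $G(z,\partial z)=0$, we
get $v(G(x,y))\geq e_v-O_v(1)$. Summing over $v$ bounds the gcd by
$h(G(x,y))+O(1)$, which proves (\ref{eq:liouville}).

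If $\ph^\partial=0$, then $\partial$ vanishes on $K_0$ and hence on $T$. We
take $G=y$ and let $j$ be arbitrarily large.

Suppose now that $\ph^\partial\neq0$, and let $\epsilon>0$. Let $W_j$ be the
space of polynomials of degree at most $D_j=\lceil\epsilon d^j\rceil$ that
vanish on $\Sigma_j$. Its codimension is at most $d^j$. Choose $j_0$ such
that for $j\geq j_0$ we have $W_j\neq0$, $D_j\leq2\epsilon d^j$ and
$\infty\notin\ph^{-j}(\beta)$. Call an irreducible polynomial $Q$ a {\em fixed
factor} of $W_j$ if it divides every element of $W_j$. In degree at most
$D_j$, the multiples of such a $Q$ have codimension
$$
\binom{D_j+2}2-\binom{D_j-\deg Q+2}2\geq\frac{D_j\deg Q}2 .
$$
Hence $\deg Q\leq2/\epsilon$. Moreover $Q$ has a zero in $\Sigma_j$.
Otherwise, dividing a non-zero element of $W_j$ of least degree by $Q$ would
give one of smaller degree.

Take $J$ from Lemma \ref{lem:chain} with $\nu=2/\epsilon$. We claim that for
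each large $m$ there is a $j\in[j_0,j_0+J]$ such that $W_j$ does not vanish
identically at $P_{m-j}$. Suppose not. Away from its fixed factors, $W_j$
has only finitely many common zeros, and the $c_m$ are distinct. So for $m$
large, each $P_{m-j}$ is a zero of a fixed factor $Q_j\notin\Kb[x]$ of
$W_j$. Then $P_{m-j-1}$ is a common zero of $Q_{j+1}$ and $Q_j\circ\Psi$.
Coprime elements of $\Kb(x)[y]$ have common zeros above only finitely many
values of $x$, and only finitely many pairs of fixed factors are involved.
For $m$ large it follows that $Q_{j+1}$ divides $Q_j\circ\Psi$. This
contradicts Lemma \ref{lem:chain}, and the claim is proved.

We can now apply (\ref{eq:liouville}) with $G$ taken from fixed bases of
$W_{j_0},\dots,W_{j_0+J}$. The gcd is at most $2C_0\epsilon d^m+O(1)$ for
all large $m$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Counting places}

\begin{proposition}\label{prop:count}
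Let $\beta\in\PP^1(K)$ be admissible. There is a $\lambda>0$ such that the
number of places at which $c_m\equiv\beta$ is $(\lambda+o(1))d^m$. All but
$o(d^m)$ of these places ramify in $K(\ph^{-m}(\beta))$.
\end{proposition}

\begin{proof}
By \S\ref{subsec:places} we may assume (\ref{eq:norm}). Let $F$ be the
separable closure of $K_0$ in $K$. Then $K/F$ is purely inseparable, so all
fields between $F$ and $K$ have the same places and the same inertia groups.

The fields $F(c_m)$ decrease with $m$, so they equal a single field $E$ for
all large $m$. Let $\partial$ be a non-zero $k$-derivation of $E$, and put
$y_m=\partial c_m$. If $\ph^\partial=0$, then $\partial$ vanishes on $F$, so
$y_m\neq0$. Thus Lemma \ref{lem:gcd} applies. For the normalized valuations
$\ord_v$ of $E$ and all $u\in E$, we have
$\ord_v(\partial u)\geq\ord_v(u)-1-O_v(1)$. Therefore
$$
\sum_v\max\{0,\ord_v(c_m-\beta)-1\}=o(d^m).
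$$
By (\ref{eq:baker}), the zero divisor of $c_m-\beta$ in $E$ has degree
$\lambda d^m+O(1)$, where $\lambda=\hat h(c)/[K:E]$. The first assertion
follows.

For the second, let $\partial$ instead be a non-zero $k$-derivation of $F$,
so that $\ph^\partial\neq0$. Put $y_m=(\fn m)^\partial(c)$. By the chain
rule, $(c_m,y_m)$ is again an orbit of $\Psi$. Discard finitely many places,
so that at the remaining ones $\ph$ has good reduction, $c$ and $\beta$ are
integral, and $\partial$ preserves the valuation ring of $F$. Let $v$ be one
of these, extended to $\Kb$. Suppose that $c_m\equiv\beta$ at $v$ and that
$v$ is unramified in $F(\ph^{-m}(\beta))$.

Write $\fn m=A_m/B_m$, where $A_m,B_m\in F[x]$ are $v$-integral with coprime
reductions. Then $B_m(c)$ is a unit. The reduction of $A_m-\beta B_m$ is
non-zero and vanishes at the reduction of $c$. So some $z\in\ph^{-m}(\beta)$
satisfies $z\equiv c$. Since $v$ is unramified in $F(z)$, the derivative
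$\partial z$ is integral. Using $(\fn m)'(c)=0$, we obtain
$$
\partial\beta=(\fn m)'(z)\,\partial z+(\fn m)^\partial(z)
\equiv(\fn m)^\partial(c)=y_m .
$$
So $v$ contributes at least $1$ to $\gcd(c_m-\beta,y_m-\partial\beta)$. By
Lemma \ref{lem:gcd} there are $o(d^m)$ such places.
\end{proof}

The comparison of heights used for part (b) below is that of Bridy and
Tucker \cite{bt}.

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Let $Y$ be the set of points whose orbit first reaches $t_0$ after exactly
$j$ steps. It is non-empty because $t_0$ is not exceptional. By Lemma
\ref{lem:adm}, we can fix $j$ so large that all points of $Y$ are
admissible. Enlarge $K$ to contain the critical points and $\ph^{-j}(t_0)$.
For $n=j+m$ we then have $\kk_{n,t_0}=K(\ph^{-m}(Y))$.

For a critical point $c$, let $X(c,m)$ be the set of places at which $c_m$
is congruent to a point of $Y$. If $c$ does not wander, then
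$\bigcup_{m\geq1}X(c,m)$ is finite. Suppose $c$ wanders. Distinct points of
$Y$ are congruent at only finitely many places, so Proposition
\ref{prop:count} gives
$$
\#X(c,m)=(\lambda_c+o(1))d^m,\qquad \lambda_c>0,\qquad
\#\bigl(X(c,m)\setminus R_n\bigr)=o(d^m).
$$
By Lemma \ref{lem:unram}, $R_n$ lies in the union of a fixed finite set and
the sets $X(c,i)$, for $c$ wandering and $1\leq i\leq m$. This proves (a).

For (b), choose $c$ with $\lambda_c$ maximal. We bound the number of places
of $X(c,m)$ that lie in $R_{n-1}$. There are at most $d-2$ other wandering
critical points $c'$. The sets $X(c',i)$ with $i<m$ have total size at most
$$
\Bigl(\frac{d-2}{d-1}\,\lambda_c+o(1)\Bigr)d^m .
$$
Next, at a place of good reduction in $X(c,i)\cap X(c,m)$ with $i<m$, we
have $\fn{(m-i)}(\beta')\equiv\beta$ for some $\beta,\beta'\in Y$. These two
points are distinct. Equality would make $\beta$ reach $t_0$ too early if
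$m-i\leq j$, and would make $\beta$ periodic otherwise. Two distinct points
are congruent at no more places than the sum of their heights. Hence
$$
\#\bigl(X(c,i)\cap X(c,m)\bigr)=O\bigl(d^{\min(i,m-i)}\bigr),
$$
and the sum over $i<m$ is $O(d^{m/2})$. We conclude that
$r_n-r_{n-1}\geq(\lambda_c/(d-1)-o(1))d^m$. The upper bound follows from
(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $K$ be a function field. If $\ph$ is post-critically finite, apply Lemma
\ref{lem:unram} to the points of the set $Y$ above: the tower is finitely
ramified. If $(\ph,t_0)$ is isotrivial, all preimages of $t_0$ lie in one
finite extension of $K$.

Suppose neither condition holds. If $\ph$ is not isotrivial, Theorem
\ref{thm:ff} applies. Otherwise we may assume that $\ph\in k(x)$ and that
$t_0$ is non-constant. By \S\ref{subsec:places} we may then take $K=k(t_0)$.
This is the generic tower, which ramifies at every post-critical point.

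When the constant field is finite, every isotrivial map is post-critically
finite. The last assertion follows for global function fields. For number
fields it is proved in \cite{bij}.
\end{proof}

\begin{example}\label{ex:wild}
Let $K=\overline\F_2(t)$ and $\ph(x)=x^3+tx+1$. The critical point
$c=\sqrt t$ has local degree $2$ and is inseparable over $K$. It wanders,
its orbit being $\sqrt t,\ 1,\ t,\ t^3+t^2+1,\dots$. For a constant $z\neq0$
and $t_0=\ph(z)$, the difference $t_0-c_1=z(t+z^2)$ has a simple zero at the
place $t=z^2$. Nevertheless
$$
\ph(x)-t_0=(x+z)(x^2+zx+z^2+t)
$$
splits over the completion there, by Hensel's lemma. So an order of contact
prime to the local degree does not force ramification. In agreement with the
proof of Proposition \ref{prop:count}, for $\partial=d/dt$ we have
$\partial t_0=z\equiv\sqrt t=\ph^\partial(c)$.
\end{example}

\section{Polynomials over number fields}\label{sec:nf}

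In this section $K$ is a number field, and $|\cdot|_v$ extends a standard
absolute value of $\Q$. If few primes ramify, the numbers $c_m-t_0$ satisfy
many multiplicative relations modulo $\ell$th powers, for a suitable prime
$\ell$. Enough relations define a curve with more points at infinity than
there are places in $S$, and Runge's method applies to such a curve. For
that method and its use on covers, see \cite[\S9.6]{bg} and \cite{levin}. We
need a height bound that is linear in the degree, and we prove it directly.

\begin{lemma}\label{lem:runge}
Let $\ell$ be a prime. There are effective constants $\kappa,C_1\geq1$,
depending only on $K$, $S$ and $\ell$, with the following property. Let
$f_1,\dots,f_w\in\oo_S[x]$ be monic and multiplicatively independent modulo
$\ell$th powers in $\Kb(x)^\times$, and put $D=\sum\deg f_i$. Let $H\geq2$
bound the absolute values of their roots at all places above $S$. If
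$\xi\in\oo_S$ and $h(\xi)>C_1D\log H$, then the $f_i(\xi)$ are non-zero and
span a subspace of $K^\times/K^{\times\ell}$ of dimension at least
$w-\kappa$.
\end{lemma}

\begin{proof}
The roots have height at most $\log H$, so $f_i(\xi)\neq0$. We may adjoin
the group $\mu_\ell$ of $\ell$th roots of unity to $K$, and add the places
above $\ell$ to $S$. Choose $\kappa$ with $N=\ell^\kappa\geq4\#S$. Implied
constants depend only on $K,S,\ell$. We assume that the span has dimension
less than $w-\kappa$, and deduce that $h(\xi)=O(D\log H)$.

The relations among the $f_i(\xi)$ form a subspace of $\F_\ell^w$ of
dimension greater than $\kappa$. It contains a subspace $V$ with $N$
elements on which $\sum\epsilon_i\deg f_i\equiv0\pmod\ell$. For
$\epsilon\in V$ put $F_\epsilon=\prod f_i^{\epsilon_i}$, with
$0\leq\epsilon_i<\ell$. Then $\deg F_\epsilon=\ell D_\epsilon$ with
$D_\epsilon\leq D$, and $F_\epsilon(\xi)=\eta_\epsilon^\ell$ with
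$\eta_\epsilon\in\oo_S$. Letting $\gamma$ run over the roots of
$F_\epsilon$, with multiplicity, define
$$
y_\epsilon=x^{D_\epsilon}\prod_\gamma(1-\gamma/x)^{1/\ell}
=\sum_{i\geq0}u_{\epsilon,i}\,x^{D_\epsilon-i}\in K((1/x)).
$$
By Kummer theory the $y_\epsilon$ are linearly independent over $K(x)$. The
number $\binom{1/\ell}i$ lies in $\ell^{-2i}\Z\cap[-1,1]$. So
$u_{\epsilon,i}\in\oo_S$, and with $\rho=\ell^2H$ we have
\begin{equation}\label{eq:coeff}
|u_{\epsilon,i}|_v\leq2^{\ell D}\rho^i\qquad(v\in S).
\end{equation}
At archimedean places this follows by comparison with $(1-H/x)^{-\ell D}$.

Let $S'=\{v\in S:|\xi|_v\geq2\rho\}$. For $v\in S'$ the series
$y_\epsilon(\xi)$ converges in $K_v$, and
$\eta_\epsilon=\zeta_{\epsilon,v}\,y_\epsilon(\xi)$ for some
$\zeta_{\epsilon,v}\in\mu_\ell$. We seek $A_\epsilon\in K[x]$ of degree less
than $D$, not all zero, such that
$$
\Theta_v=\sum_{\epsilon\in V}\zeta_{\epsilon,v}A_\epsilon y_\epsilon
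\in x^{-1}K[[1/x]]\qquad\text{for all }v\in S'.
$$
These are at most $2D\#S\leq ND/2$ linear equations in $ND$ unknowns. By
(\ref{eq:coeff}), after clearing denominators, their coefficients are
algebraic integers whose conjugates are bounded by $H^{O(D)}$. Siegel's
lemma \cite[Cor.~2.9.2]{bg} gives a solution whose coefficient vector $A$
has projective height $O(D\log H)$.

Put $\Xi=\sum_\epsilon A_\epsilon(\xi)\eta_\epsilon$, and let $\|A\|_v$ be
the maximum norm. For $v\notin S$ we have $|\Xi|_v\leq\|A\|_v$. For $v\in S$
we have
$$
|\Xi|_v\max(1,|\xi|_v)\leq H^{O(D)}\|A\|_v .
$$
This is immediate if $v\notin S'$. If $v\in S'$, then $\Xi=\Theta_v(\xi)$,
and it follows because the coefficient of $x^{-i}$ in $\Theta_v$ is at most
$H^{O(D)}\rho^i\|A\|_v$ in absolute value. If $\Xi\neq0$, the product
formula now gives $h(\xi)=O(D\log H)$.

Suppose $\Xi=0$. There is a form $U$, depending only on $\ell$ and $N$, such
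that
$$
\prod_{\zeta\in\mu_\ell^V}\ \sum_{\epsilon\in V}\zeta_\epsilon X_\epsilon
=U\bigl((X_\epsilon^\ell)_\epsilon\bigr).
$$
Let $P=U\bigl((A_\epsilon^\ell F_\epsilon)_\epsilon\bigr)\in K[x]$. Taking
$X_\epsilon=A_\epsilon y_\epsilon$ shows that $P\neq0$. Taking
$X_\epsilon=A_\epsilon(\xi)\eta_\epsilon$ shows that $P(\xi)=0$. The
projective height of $P$ is $O(D\log H)$, and so
$h(\xi)\leq h(P)+\log2=O(D\log H)$.
\end{proof}

Now let $\ph$ be as in Theorem \ref{thm:nf}, and let $c$ be a wandering
critical point with $[K(c_1):K]=\delta$. Write
$\ph(x)-c_1=(x-c)^e\psi(x)$ with $\psi(c)\neq0$, and fix a prime
$\ell\mid e$. Enlarge $S$ so that, outside $S$, the extension $K(c)/K$ is
unramified, $c$ and the coefficients of $\ph$ are integral, and $\psi(c)$
and the leading coefficient of $\ph$ are units. The next lemma is the local
argument of \cite{bij}.

\begin{lemma}\label{lem:local}
Let $g\in\oo_S[x]$ be monic with all its roots in $\ph^{-b}(t_0)$. The
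non-zero numbers $g(c_m)$ with $1\leq m\leq n-b$, together with the
$S$-units, span a subspace of $K(c_1)^\times/K(c_1)^{\times\ell}$ of
dimension at most $\delta r_n+C_2$. Here $C_2$ depends only on $K(c_1)$ and
$S$.
\end{lemma}

\begin{proof}
Let $v\notin S\cup R_n$ be a normalized valuation of $K$, extended to $\Kb$.
Up to a unit, $g(c_m)$ is the product of the $c_1-\gamma$ over the roots
$\gamma$ of $g\circ\fn{(m-1)}$, and these roots are integral. If
$v(c_1-\gamma)>0$, then $\ph(x)-\gamma$ has a root $z\equiv c$. Both $z$ and
$c$ lie in extensions unramified at $v$. Hence
$v(c_1-\gamma)=e\,v(z-c)\in e\Z$.

Thus $\ell$ divides the valuation of $g(c_m)$ at all places of $K(c_1)$
except those above $S\cup R_n$, of which there are at most
$\delta(\#S+r_n)$. By Dirichlet's unit theorem, the classes with this
property form a space of dimension at most $\delta(\#S+r_n)$ plus the
$\ell$-rank of the class group of $K(c_1)$.
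\end{proof}

\begin{lemma}\label{lem:indep}
The polynomials $g\circ\fn j$, $j\geq0$, are multiplicatively independent
modulo $\ell$th powers in $\Kb(x)^\times$ in each of the following cases:
\begin{itemize}
\item[(i)] $g=x-t_0$, where $t_0$ has an admissible non-critical preimage
$\beta$;
\item[(ii)] $g$ is the minimal polynomial over $K$ of an admissible point
$\beta$.
\end{itemize}
The hypothesis of {\rm(i)} holds for all but finitely many $t_0\in K$. If
$\ph=x^d+a$, it holds for all $t_0\neq a$.
\end{lemma}

\begin{proof}
It suffices to find, for each $j$, a simple root of $g\circ\fn j$ which is
not a root of $g\circ\fn i$ for any $i<j$. In case (i) take $t_0$ if $j=0$,
and a point of $\ph^{-(j-1)}(\beta)$ if $j\geq1$. In case (ii) take a point
of $\ph^{-j}(\beta)$. These roots are simple. If one of them occurred for
some $i<j$, then $\beta$ would equal $\fn{(j-i)}(\beta')$ for a conjugate
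$\beta'$ of $\beta$ over $K$, with $\beta'=\beta$ in case (i). This would
make $\beta$ periodic.

By Northcott's theorem, all but finitely many $t_0\in K$ are neither
periodic nor critical values of $\ph$. Such a $t_0$ has $d$ preimages, all
non-critical and non-periodic. There are at most $d-1$ finite critical
points, and the orbit of each contains at most one of these preimages. So
one preimage is admissible. For $x^d+a$, the only finite critical value is
$a$. Here a periodic $t_0$ also has an admissible non-critical preimage,
because $0$ wanders and only one of the $d$ preimages is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
Put $\Lambda=1$ in general, and $\Lambda=1+h(a)$ when treating the family
$x^d+a$. Define $\mu\geq0$ by $d^\mu=1+h(t_0)/\Lambda$. For all iterated
preimages $\gamma$ of $t_0$ and all places $v$ above $S$, we have
\begin{equation}\label{eq:est}
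h(c_m)=\hat h(c)d^m+O(\Lambda),\qquad \hat h(c)\asymp\Lambda,\qquad
\log^+|\gamma|_v=O(\Lambda d^\mu),
\end{equation}
with constants independent of $t_0$. The last estimate holds because
$|\ph(z)|_v\geq|z|_v$ once $|z|_v$ is large.

For $x^d+a$ we take $c=0$, and $S$ need not be enlarged. The constants in
(\ref{eq:est}) are then independent of $a$. Indeed,
$|\hat h-h|\leq h(a)+\log2$, and $|\ph(z)|_v\geq|z|_v$ for
$|z|_v\geq\max(4,|a|_v)$. Moreover $|\fn m(a)|_v\geq(|a|_v/2)^{d^m}$ at
archimedean places with $|a|_v\geq4$, and $|\fn m(a)|_v=|a|_v^{d^m}$ at
finite places with $|a|_v>1$. So $d\,\hat h(0)\geq h(a)-\log4$, and
Northcott's theorem disposes of the $a$ of small height. In this family the
case $t_0=a$ follows from the case $t_0=0$, because
$\kk_{n,a}=\kk_{n-1,0}$. We may therefore leave it aside.

If Lemma \ref{lem:indep}(i) applies, put $g=x-t_0$ and $b=0$. The finitely
many remaining $t_0$ are not exceptional, since a polynomial with a finite
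exceptional point is conjugate to $x^d$. For each of them we fix $b$ and an
admissible point of $\ph^{-b}(t_0)$, and let $g$ be its minimal polynomial.
In all cases $g\in\oo_S[x]$, and $b$ and $\deg g$ are bounded. We now apply
Lemma \ref{lem:runge} over $K(c_1)$ in two ways.

First take the monic multiples of $g\circ\fn j$ for $0\leq j<w$, and
$\xi=c_m$ with $m=n-b-w+1$. Their values at $\xi$ are
$g(c_m),\dots,g(c_{n-b})$, up to $S$-units. By (\ref{eq:est}) we have
$D\log H=O(\Lambda d^{w+\mu})$. So the hypothesis of Lemma \ref{lem:runge}
holds as soon as $m-w-\mu$ exceeds a constant. This allows
$w=(n-\mu)/2-O(1)$, and Lemma \ref{lem:local} gives
\begin{equation}\label{eq:upper}
\delta r_n\geq\frac{n-\mu}2-O(1).
\end{equation}
(If $w<1$ there is nothing to prove.) This implies the second inequality of
(\ref{eq:main}).

Next we let the base point be the variable. Take $f_j=x-c_j$ for
$1\leq j\leq w$, where $w\leq n$, and $\xi=t_0$. Here
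$D\log H=O(\Lambda nd^w)$, while $h(\xi)=\Lambda(d^\mu-1)$. So we may take
$w=\min(n,\mu)-\log_dn-O(1)$. Lemma \ref{lem:local}, applied to $x-t_0$,
gives
\begin{equation}\label{eq:lower}
\delta r_n\geq\min(n,\mu)-\log_dn-O(1).
\end{equation}
If $\mu\geq n$, this implies the first inequality of (\ref{eq:main}). If
$\mu<n$, add two thirds of (\ref{eq:upper}) to one third of
(\ref{eq:lower}).
\end{proof}

\begin{example}\label{ex:sharp}
Let $\ph=x^2+a$ with $a\in\Z\setminus\{0,-1,-2\}$. By Theorem \ref{thm:nf},
at least $(n-\log_2n)/3-C$ primes ramify in the splitting field of
$\fn n(x)-t_0$ for every $t_0\in\Z$, where $C$ is absolute.

In the other direction, the ramified primes divide
$2\prod_{j=1}^n(t_0-c_j)$. Restrict $t_0$ to an arithmetic progression whose
modulus is composed of the primes $p\leq n$, and on which each $t_0-c_j$ has
constant valuation at those primes. Dividing out these prime powers leaves
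$n$ linear forms whose product has no fixed prime divisor. The weighted
sieve \cite[Ch.~10]{hr} gives values of this product with $O(n\log n)$ prime
factors. Dickson's conjecture gives values with exactly $n$. Hence
$\min_{t_0\in\Z}r_n(t_0)=O(n\log n)$, and conjecturally the minimum is at
most $n+o(n)$.
\end{example}

\section{Ramification in iterated towers: questions}\label{sec:questions}

Our results concern $\PP^1$, and they leave the conjecture of \cite{bij}
open in higher dimension. Three questions remain in dimension one. The first
is suggested by Example \ref{ex:sharp}.

\begin{question}
Can the constant $1/3$ in Theorem \ref{thm:nf} be replaced by $1-o(1)$? Is
there a linear lower bound that is uniform over all $t_0\in K$, or one that
is valid for rational functions?
\end{question}

\begin{question}
Does Theorem \ref{thm:ff}(b) hold for any number of wandering critical
points?
\end{question}

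Finally, \cite{ahm} also considers the tower generated by a single sequence
$(\xi_n)$ with $\xi_0=t_0$ and $\ph(\xi_{n+1})=\xi_n$. When every fiber
$\ph^{-n}(t_0)$ is one Galois orbit, $K(\xi_n)$ and $\kk_{n,t_0}$ ramify at
the same places, and our theorems apply to this tower. We do not treat the
general case.

\begin{question}
Let $K$ be a global field. If the $\xi_n$ are distinct and
$\bigcup_nK(\xi_n)$ is finitely ramified over $K$, must $\ph$ be
post-critically finite?
\end{question}

\end{document}
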